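\documentclass[a4paper,twoside]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheoremstyle{citing}{3pt}{3pt}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{citing}{}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{hypotheses}{Hypotheses}
\theoremstyle{definition}
\newtheorem{miniremark}[theorem]{}

\newcommand{\R}{\mathbf{R}}
\newcommand{\IV}{\mathbf{IV}}
\newcommand{\G}{\mathbf{G}(n,m)}
\newcommand{\oball}[2]{\mathbf{U}(#1,#2)}
\newcommand{\cball}[2]{\mathbf{B}(#1,#2)}
\newcommand{\am}{\boldsymbol{\alpha}(m)}
\newcommand{\bn}{\boldsymbol{\beta}(n)}
\newcommand{\dens}{\boldsymbol{\Theta}}
\newcommand{\HM}{\mathscr{H}^m}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\restrict}{\mathop{\llcorner}}
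\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Lap}{Lap}
\DeclareMathOperator{\grad}{grad}

\title{A short proof of the decay estimate for the \\ quadratic tilt-excess of integral varifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Menne's pointwise decay estimate for the quadratic tilt-excess of integral varifolds is given a short proof. The proof covers all dimensions, codimensions, multiplicities and exponents of the original statement, including the logarithmic endpoint. It works with functions on the varifold itself and uses no approximation by single or multiple valued graphs.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{\numberline{}Introduction}

\paragraph{Overview}
The main theorem of Menne \cite{Men12} converts decay of the first variation of an integral varifold at a point into decay of its quadratic tilt-excess at that point. It allows higher multiplicity and mean curvature of very low integrability. This note proves the same theorem from the monotonicity inequality, Besicovitch's covering theorem, Allard's compactness theorem and the basic properties of harmonic functions. No result of \cite{Men12}, or of the papers preparing or continuing it, is used.

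\paragraph{Known results}
The symbols are explained in Section \ref{sec:notation}.

\begin{hypotheses}
Let $m<n$ be positive integers, $1 \le p \le \infty$, and let $U \subset \R^n$ be open. A varifold $V \in \IV_m(U)$ is said to satisfy $(H_p)$ if $\|\delta V\|$ is a Radon measure and, in case $p>1$,
\[
\delta V(X) = - \int X \bullet \mathbf h(V;\cdot) \ud \|V\| \quad \text{for } X \in \mathscr D(U,\R^n)
\]
with $\mathbf h(V;\cdot) \in L^p_{\mathrm{loc}}(\|V\|,\R^n)$. One puts $\psi = \|\delta V\|$ if $p=1$ and $\psi = |\mathbf h(V;\cdot)|^p \|V\|$ if $1<p<\infty$.
\end{hypotheses}

Decay of the tilt-excess is the central step in Allard's regularity theorem \cite[\S 8]{All72}. For arbitrary multiplicity, decay rates at almost every point were obtained by Brakke \cite[\S 5]{Bra78} and, in codimension one, by Sch\"atzle \cite{Sch04}. The pointwise estimate stated below is \cite[10.2]{Men12}. Its original proof builds on the approximation by Lipschitzian $Q$ valued functions of \cite{Men10}. It adds height estimates over the set where the approximation fails, a coercive estimate with a discontinuous cut-off function, an interpolation inequality, estimates for linear elliptic systems, and a coupled iteration of two quantities.

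Several neighbouring results have since received shorter proofs. Kolasi\'nski and Menne \cite{KM17} simplify the derivation of almost everywhere rates. They rely on second order rectifiability \cite{Men13} and do not aim at estimates for positive radii. Brena, Decio and De Lellis \cite{BDD25} treat stationary varifolds and decay exponents below one by means of a simplified $Q$ valued approximation. De Philippis, Gasparetto and Schulze \cite{DGS24} deduce Allard's theorem, which concerns multiplicity one, from a weighted monotonicity formula. To the best of the author's knowledge, the original proof has remained the only one of the full statement.

\paragraph{Results of the present paper}
Both of the following statements are due to Menne, see \cite[10.2, 10.6]{Men12}. The contribution of this note is the proof of the first.

\begin{citing}[\ref{thm:main} Theorem]
Let $m<n$ and $Q$ be positive integers, let $0<\delta \le 1$, $0<\alpha \le 1$, $0<\tau \le 1$, and assume one of the following:
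\begin{enumerate}
\item[(a)] $m=1$ and $p=\tau=1$,
\item[(b)] $m=2$, $1 \le p<2$ and $p/2 \le \tau < \frac{mp}{2(m-p)}$,
\item[(c)] $m>2$, $1 \le p<m$ and $\tau = \frac{mp}{2(m-p)}$.
\end{enumerate}
For $0<t \le 1$ put $\omega(t)=t^{\alpha\tau}$ if $\alpha\tau<1$ and $\omega(t)=t(1+\log(1/t))$ if $\alpha\tau=1$.

Then the following holds for suitable $\varepsilon>0$ and $\Gamma<\infty$.

Let $V \in \IV_m(\oball ar)$ satisfy $(H_p)$, let $T \in \G$, $0<\gamma \le \varepsilon$,
\begin{gather*}
\dens^{*m}(\|V\|,a) \ge Q-1+\delta, \qquad \|V\|\,\oball ar \le (Q+1-\delta)\am r^m, \\
\Big( r^{-m} \int |S-T|^2 \ud V(z,S) \Big)^{1/2} \le \gamma,
\end{gather*}
and, for all $0<\varrho<r$,
\begin{gather*}
\|V\| \big( \cball a\varrho \cap \{ z : \dens^m(\|V\|,z) \le Q-1 \} \big) \le \varepsilon \am \varrho^m, \\
\varrho^{1-m/p} \psi(\cball a\varrho)^{1/p} \le \gamma^{1/\tau} (\varrho/r)^\alpha .
\end{gather*}
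Then $\dens^m(\|V\|,a)=Q$, the cone $R=\Tan^m(\|V\|,a)$ belongs to $\G$, and
\[
\Big( \varrho^{-m} \int_{\oball a\varrho \times \G} |S-R|^2 \ud V(z,S) \Big)^{1/2} \le \Gamma \gamma\, \omega(\varrho/r) \quad \text{for } 0<\varrho \le r .
\]
\end{citing}

\begin{citing}[\ref{cor:ae} Corollary]
Let $V \in \IV_m(U)$ satisfy $(H_p)$. Assume that $m \le 2$ and $0<\tau<1$, or that $\max\{2,p\}<m$ and $\tau=\frac{mp}{2(m-p)}<1$.

Then $V$ almost every $(a,T)$ satisfies
\[
\limsup_{r \to 0+} r^{-\tau-m/2} \Big( \int_{\oball ar \times \G} |S-T|^2 \ud V(z,S) \Big)^{1/2} < \infty .
\]
\end{citing}

Examples on the sharpness of $\tau$ and of the logarithm are given in \cite[10.3, 10.4]{Men12}.

\paragraph{Overview of proof}
The tilt-excess with respect to $T$ is, up to a factor, the Dirichlet integral over the varifold of the projection onto $T^\perp$. The proof studies this Dirichlet integral for general smooth functions and has three steps.

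\subparagraph{A Sobolev Poincar\'e inequality}
Let $\kappa = \psi(U)^{\tau/p}$, and let $q=\frac{2m}{m-2}$ if $m>2$. If the varifold has about the mass of a $Q$ fold disc and density at least $Q$ at most points, then the Sobolev Poincar\'e inequality from $L^2$ to $L^q$ holds outside a set of measure $C\kappa^2$, see \ref{thm:poincare}. That set is simply where the function is farthest from its median.

The exponent $q$ and the removal of a set of this size are ideas of \cite{Men10} and \cite[\S 4]{Men12}. The closest earlier inequalities are those of Menne \cite[10.1]{Men16a}, which extend Hutchinson \cite{Hut90} and already use the density threshold $Q$. They contain the term $\int |f| \ud\|\delta V\|$ or require $p=m$. The proof given here combines the stopping radius argument of Allard \cite[7.1]{All72} and Michael and Simon \cite{MS73} with Hedberg's maximal function argument \cite{Hed72} and Maz'ya's truncation method \cite{Maz85}.

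\subparagraph{Harmonic approximation}
Consider almost harmonic functions on varifolds converging to a plane of multiplicity $Q$. After normalisation, they are truncated at a height comparable to $\kappa^{-2/q}$. This height is large enough for the truncation to lose no energy in the limit, and small enough for the truncated function to be tested against the mean curvature. The gradients then converge strongly to the gradient of a single harmonic function, see \ref{lem:harmonic}. This lemma replaces both the $Q$ valued approximation and the coercive estimate.

Harmonic blow-up goes back to De Giorgi \cite{DG61}. Testing with truncations is a familiar device for equations with rough data, see Boccardo and Murat \cite{BM92}. Rellich type theorems are proved for a fixed varifold in \cite{Men16b} and for sequences of stationary varifolds with a multiplicity one limit by Guo \cite{Guo24}.

\subparagraph{Iteration}
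Starting from the projection onto $T^\perp$, one subtracts a harmonic polynomial of degree at most two at each scale. If $\alpha\tau=1$, every scale contributes at most $C\gamma$ to the second derivative, and the logarithm is the number of scales.

This is the classical scheme of Campanato \cite{Cam64} and Caffarelli \cite{Caf89}. Comparison objects of higher order than planes were used for minimal surfaces by Savin \cite{Sav17} and for stationary varifolds by Brena, De Lellis and Franceschini \cite{BDF25}.

\section{Notation} \label{sec:notation}

\paragraph{General}
Unexplained symbols are those of Federer \cite{Fed69} and Allard \cite{All72}. Open and closed balls are written $\oball ar$ and $\cball ar$, and $\am$ is the volume of the unit ball in $\R^m$. For linear and multilinear maps, $\bullet$ and $|\cdot|$ are the Euclidean inner product and norm, and $\|\cdot\|$ is the operator norm. A plane $T \in \G$ is identified with the orthogonal projection onto it, so that
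\[
|S-T|^2 = 2m - 2\,S \bullet T = 2\,|T^\perp \circ S|^2 \quad \text{for } S,T \in \G .
\]
The trace of $D^2f$ over $T$ is denoted by $\Lap_T f = T \bullet D^2 f$.

\paragraph{Varifolds}
For an integral varifold $V \in \IV_m(U)$ satisfying $(H_p)$ write
\[
\mu = \|V\|, \qquad S(z) = \Tan^m(\mu,z), \qquad Z = \{ z \in U : \dens^m(\mu,z) \le Q-1 \} .
\]
By integrality, $\dens^m(\mu,z) \ge Q$ for $\mu$ almost all $z \notin Z$. For a sequence $V_i$, the symbols $\mu_i$, $\psi_i$, $Z_i$ are used, and $S$ refers to the varifold over which one integrates.

For a smooth function $f$ let $\nabla f = S(\grad f)$. Vector valued functions are treated componentwise, so $|\nabla f| = |Df \circ S|$. By the definition of $\delta V$,
\begin{equation} \label{eq:product}
\delta V(fX) = \int \nabla f \bullet X + f\, S \bullet DX \ud\mu
\end{equation}
if $f : U \to \R$ and $X : U \to \R^n$ are smooth and one of them has compact support. With $1/p+1/p'=1$, H\"older's inequality gives
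\begin{equation} \label{eq:holder}
\int_E |g| \ud\|\delta V\| \le \psi(E)^{1/p} \|g\|_{L^{p'}(\mu \restrict E)}
\end{equation}
for Borel sets $E$ and Borel functions $g$. If $p=1$, the last factor is to be read as $\sup_E |g|$.

Finally, ``$V_i \to Q|T|$ in $U$'' means that $V_i(\varphi) \to Q \int_{T \cap U} \varphi(z,T) \ud\HM z$ for all continuous $\varphi$ with compact support in $U \times \G$.

\paragraph{A convention}
Except in \ref{cor:ae}, the numbers $m$, $n$, $Q$, $p$, $\tau$ are fixed as in the theorem of the Introduction, and
\[
\Lambda = 12m .
\]
Constants called $C$, $\Gamma$, $\varepsilon$, $\theta$ are positive and finite and depend only on these numbers. In Section \ref{sec:main} they may also depend on $\delta$ and $\alpha$. The value of $C$ may change from line to line.

\section{Some preliminaries}

This section fixes an exponent, states the three classical theorems that will be used, and identifies the limit of varifolds with vanishing tilt.

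\begin{miniremark} \label{exponents}
Let $q=\infty$ if $m=1$ and $q=\frac{2m}{m-2}$ if $m>2$. In both cases
\begin{equation} \label{eq:q}
q>2, \qquad \frac1q \le \frac12 - \frac1p + \frac1{2\tau} .
\end{equation}
If $m=2$, the right hand side is positive, and one fixes a finite $q$ satisfying \eqref{eq:q}. For both pairs $(b,c)=(2,q)$ and $(b,c)=(p,2\tau)$,
\begin{equation} \label{eq:integral}
\int_0^\Lambda \max\{\varrho^m,\sigma\}^{-1/b} \ud\varrho \le C \sigma^{-1/c} \quad \text{for } 0<\sigma<\infty .
\end{equation}
Indeed, if $m>2$, then $b<m$ and $1/b-1/c=1/m$, and the integral over all $\varrho>0$ equals $\frac{m}{m-b}\sigma^{-1/c}$. If $m \le 2$, then $0 \le 1/b-1/c<1/m$, and the integrand is at most $\sigma^{-1/c}\varrho^{-m(1/b-1/c)}$.
\end{miniremark}

\begin{miniremark}[Maximal inequality] \label{maximal}
\emph{There is a number $\bn$ such that the following holds for finite Radon measures $\lambda$, $\nu$ on a bounded open set $U \subset \R^n$ and $\sigma>0$. The centres of the closed balls $B \subset U$ with $\sigma\lambda(B) > \lambda(U)\nu(B)$ form a set of $\nu$ measure at most $\bn\sigma$.}

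Indeed, by Besicovitch's theorem \cite[2.8.14]{Fed69} that set is covered by $\bn$ disjointed families of such balls, and the union of each family has $\nu$ measure at most $\sigma$.
\end{miniremark}

\begin{miniremark}[Monotonicity inequality] \label{monotonicity}
\emph{If $W$ is an $m$ dimensional varifold in $U$, $\|\delta W\|$ is a Radon measure, $\cball zr \subset U$ and $0<s<r$, then}
\[
s^{-m}\|W\|\,\cball zs \le r^{-m}\|W\|\,\cball zr + \int_s^r \varrho^{-m} \|\delta W\|\,\cball z\varrho \ud\varrho .
\]
See \cite[5.1]{All72} or \cite[\S\S 17, 40]{Sim83}.
\end{miniremark}

\begin{miniremark}[Allard's compactness theorem] \label{compactness}
\emph{A sequence $V_i \in \IV_m(U)$ with $\sup_i (\|V_i\|+\|\delta V_i\|)(K)<\infty$ for all compact $K \subset U$ has a subsequence converging to an element of $\IV_m(U)$.} See \cite[6.4]{All72} or \cite[42.8]{Sim83}.
\end{miniremark}

\begin{lemma} \label{lem:plane}
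Let $0<\delta \le 1$, $d=(1-(1-\delta)^{2/m})^{1/2}$ and $T \in \G$. Assume that each $V_i \in \IV_m(\oball 0r)$ satisfies $(H_p)$ and, with $\mu=\mu_i$, the mass bounds
\begin{equation} \label{eq:mass}
(Q-1+\delta)\am\varrho^m \le \mu\,\oball 0\varrho \le (Q+1-\delta)\am\varrho^m \quad \text{for } 0<\varrho \le r .
\end{equation}
Assume also that $\psi_i(\oball 0r) \to 0$ and $\int |S-T|^2 \ud\mu_i \to 0$.

Then $V_i \to Q|T|$ in $\oball 0{dr}$.
\end{lemma}

\begin{proof}
The argument is standard, compare \cite[3.6, 9.2]{Men12}. Let $r=1$. By \eqref{eq:holder} and \ref{compactness}, every subsequence has a further subsequence converging to a stationary integral varifold $V$ with $S=T$ almost everywhere. The bounds \eqref{eq:mass} pass to $\mu=\|V\|$.

Stationarity gives $\int T(\grad\varphi) \ud\mu=0$ for all test functions $\varphi$. Hence $\mu$ is the restriction to $\oball 01$ of a product $(\HM \restrict T) \times \nu$, where $\nu$ is a Radon measure on $T^\perp \cap \oball 01$. Since $\dens^m(\mu,z)=\nu\{T^\perp z\}$, integrality shows that $\nu$ is a sum of Dirac measures with positive integer weights. By \eqref{eq:mass},
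\[
\nu\{0\} \ge Q-1+\delta, \qquad \sum_y \nu\{y\}(1-|y|^2)^{m/2} \le Q+1-\delta .
\]
Thus $\nu\{0\}=Q$. Every other atom $y$ has $(1-|y|^2)^{m/2} \le 1-\delta$, that is, $|y| \ge d$.
\end{proof}

\section{A Sobolev Poincar\'e inequality with exceptional set}

The monotonicity inequality, applied to a weighted varifold, gives the capacity estimate \ref{lem:capacity}. Two applications of that estimate yield \ref{thm:poincare}. Throughout this section $U=\oball 0\Lambda$, the varifold $V \in \IV_m(U)$ satisfies $(H_p)$, and $\mu(U)+\psi(U)<\infty$.

\begin{lemma} \label{lem:capacity}
Let $w : U \to [0,1]$ be smooth, $k \in \{1,Q\}$ and $r>0$. Let $A$ be a Borel set all of whose points $z$ satisfy
\[
\cball zr \subset U, \quad w(z)=1, \quad \dens^m(\mu,z) \ge k, \quad \int_{\cball zr} w^2 \ud\mu \le \tfrac34 k\am r^m .
\]

Then, with a constant $\Gamma$,
\[
\mu(A) \le \Gamma \psi(U)^{2\tau/p} \qquad \text{or} \qquad \mu(A)^{1/q} \le \Gamma \|\nabla w\|_{L^2(\mu)} .
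\]
\end{lemma}

\begin{proof}
Put $W=w^2V$, $\nu=w^2\mu=\|W\|$ and $\lambda=|\nabla w|^2\mu$. One may assume $\mu(A)>0$ and $\lambda(U)<\infty$. By \eqref{eq:product}, $\|\delta W\| \le 2w|\nabla w|\mu + w^2\|\delta V\|$. Hence every ball $B \subset U$ with $\nu(B)>0$ satisfies
\begin{equation} \label{eq:deltaW}
\|\delta W\|(B) \le 2\nu(B)^{1/2}\lambda(B)^{1/2} + \nu(B)^{1-1/p}\psi(B)^{1/p} .
\end{equation}
Let $\sigma=\mu(A)/(3\bn)$. As $\nu(A)=\mu(A)$, two applications of \ref{maximal} give a point $z \in A$ such that
\begin{equation} \label{eq:goodpoint}
\lambda(B) \le \lambda(U)\min\{1,\nu(B)/\sigma\}, \qquad \psi(B) \le \psi(U)\min\{1,\nu(B)/\sigma\}
\end{equation}
for all $B=\cball z\varrho$ with $0<\varrho \le r$.

The inequality $\nu\,\cball z\varrho \ge \frac78 k\am\varrho^m$ holds for small $\varrho$ and fails for $\varrho=r$. Let $s$ be the supremum of those $\varrho \le r$ for which it holds. It then holds for $\varrho=s$, so $0<s<r$, and $\nu\,\cball z\varrho \le Q\am\varrho^m$ for $s<\varrho \le r$. Inserting this bound into \eqref{eq:deltaW} and \eqref{eq:goodpoint}, one obtains from \ref{monotonicity} and \eqref{eq:integral} that
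\begin{align*}
\tfrac18\am &\le \int_s^r \varrho^{-m}\|\delta W\|\,\cball z\varrho \ud\varrho \\
&\le C\int_0^\Lambda \frac{\lambda(U)^{1/2}}{\max\{\varrho^m,\sigma\}^{1/2}} + \frac{\psi(U)^{1/p}}{\max\{\varrho^m,\sigma\}^{1/p}} \ud\varrho \\
&\le C\sigma^{-1/q}\lambda(U)^{1/2} + C\sigma^{-1/(2\tau)}\psi(U)^{1/p} .
\end{align*}
One of the last two terms is at least $\am/16$, which gives the assertion.
\end{proof}

\begin{theorem} \label{thm:poincare}
The following holds for suitable constants $\varepsilon$ and $\Gamma$.

If
\[
\mu(U) \le \tfrac54 Q\am\Lambda^m, \qquad \mu(Z) \le \tfrac14\am, \qquad \psi(U) \le \varepsilon,
\]
and $f : U \to \R$ is smooth, then there are $c \in \R$ and a Borel set $N$ with
\[
\mu(N) \le \Gamma\psi(U)^{2\tau/p}, \qquad \|f-c\|_{L^q(\mu \restrict (\oball 01 \setminus N))} \le \Gamma\|\nabla f\|_{L^2(\mu)} .
\]
\end{theorem}

\begin{proof}
Let $\Gamma_1$ be the constant of \ref{lem:capacity} and put $\sigma=\Gamma_1\psi(U)^{2\tau/p}$. Choose $\varepsilon$ so that $\sigma \le \am/2$. One may assume that $\gamma=\|\nabla f\|_{L^2(\mu)}$ is finite. Take for $c$ a median of $f$ and subtract it, so that $\{f>0\}$ and $\{f<0\}$ have measure at most $\mu(U)/2$. By symmetry, it suffices to estimate $f^+$.

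Choose a smooth $\chi : \R \to [0,1]$ with $\chi=0$ on $(-\infty,1/2]$, $\chi=1$ on $[1,\infty)$ and $|\chi'| \le 3$. For $t>0$ put
\[
w_t=\chi \circ (f/t), \qquad \gamma(t) = \Big( \int_{\{t/2<f<t\}} |\nabla f|^2 \ud\mu \Big)^{1/2} .
\]
Then $\|\nabla w_t\|_{L^2(\mu)} \le 3\gamma(t)/t$ and $\gamma(t) \le \gamma$. By Fubini's theorem, $\int_0^\infty \gamma(t)^2 t^{-1} \ud t \le \gamma^2$.

\emph{Step 1: points of density at least $Q$.} Bernoulli's inequality gives $(1-2/\Lambda)^m \ge 5/6$, hence
\[
\int w_t^2 \ud\mu \le \tfrac58 Q\am\Lambda^m \le \tfrac34 Q\am(\Lambda-2)^m .
\]
So \ref{lem:capacity} applies to $w_t$ with $k=Q$, $r=\Lambda-2$ and
\[
A=\oball 02 \cap \{f>t\} \cap \{\dens^m(\mu,\cdot) \ge Q\} .
\]
If $\mu(A)>\am/2$, the first alternative fails, and the second yields $t \le t_0$, where $t_0=3\Gamma_1(\am/2)^{-1/q}\gamma$. Together with the bound on $\mu(Z)$, this shows
\begin{equation} \label{eq:levelset}
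\mu(\oball 02 \cap \{f>t\}) \le \tfrac34\am \quad \text{for } t>t_0 .
\end{equation}

\emph{Step 2: all points.} Put
\[
A_t=\oball 01 \cap \{f>t\}, \qquad t_1=\inf\{t>0 : \mu(A_t) \le \sigma\}, \qquad N=A_{t_1} .
\]
Then $\mu(N) \le \sigma$, and $f^+ \le t_1$ on $\oball 01 \setminus N$. Let $2t_0<t<t_1$. Since $w_t$ vanishes outside $\{f>t/2\}$, \eqref{eq:levelset} allows one to apply \ref{lem:capacity} to $w_t$ with $k=1$, $r=1$ and $A=A_t \cap \{\dens^m(\mu,\cdot) \ge 1\}$. As $\mu(A)=\mu(A_t)>\sigma$, it follows that
\[
t\,\mu(A_t)^{1/q} \le 3\Gamma_1\gamma(t) .
\]
If $q=\infty$, this contradicts $t>2t_0$. In that case, therefore, $t_1 \le 2t_0$, which is the required bound. If $q<\infty$, then
\begin{align*}
\int_{\oball 01 \setminus N} (f^+)^q \ud\mu &\le q\int_0^{t_1} t^{q-1}\mu(A_t) \ud t \\
&\le (2t_0)^q\mu(U) + C\gamma^{q-2}\int_0^\infty \gamma(t)^2 t^{-1} \ud t \le C\gamma^q . \qedhere
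\end{align*}
\end{proof}

\section{Approximation by harmonic functions}

Here almost harmonic functions on varifolds close to a plane are shown to converge strongly in energy. The tilt is not assumed to be comparable to the energy of the functions. This is what permits the use of quadratic polynomials in Section \ref{sec:main}.

\begin{lemma} \label{lem:harmonic}
Let $U=\oball 0{2\Lambda}$, $\Omega=\oball 01$ and $T \in \G$. Assume that $V_i \in \IV_m(U)$ satisfy $(H_p)$, that $V_i \to Q|T|$ in $U$, and that $\mu_i(Z_i) \to 0$. Let $\gamma_i$ be a bounded sequence of positive numbers, and let $f_i : U \to \R$ be smooth with
\begin{gather*}
|Df_i| \le 2, \qquad \|\nabla f_i\|_{L^2(\mu_i)} \le \gamma_i, \\
\gamma_i^{-1}\big( \|\Lap_S f_i\|_{L^2(\mu_i)} + \psi_i(U)^{\tau/p} \big) \to 0 .
\end{gather*}

Then there is a harmonic function $u : T \cap \Omega \to \R$ with $\int_{T \cap \Omega} |Du|^2 \ud\HM \le 1$ such that, along a subsequence,
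\[
\int_K |\nabla(\gamma_i^{-1}f_i - u \circ T)|^2 \ud\mu_i \to 0 \quad \text{for every compact } K \subset \Omega .
\]
\end{lemma}

\begin{proof}
Write $\|\cdot\|_b$ for the norm of $L^b(\mu_i \restrict \Omega)$, and put $\kappa_i=\psi_i(U)^{\tau/p}+\gamma_i/i$. Then $\kappa_i/\gamma_i \to 0$. After discarding finitely many $i$, one has $0<\kappa_i \le 1$, and \ref{thm:poincare} applies to $V_i$ in $\oball 0\Lambda$. Subtracting a constant from each $f_i$, one obtains sets $N_i$ with
\[
\mu_i(N_i) \le \Gamma\kappa_i^2, \qquad \|\gamma_i^{-1}f_i\|_{L^q(\mu_i \restrict (\Omega \setminus N_i))} \le \Gamma .
\]

\emph{Step 1: truncation.} Choose a smooth $\zeta : \R \to [-2,2]$ with $0 \le \zeta' \le 1$ and $\zeta(s)=s$ for $|s| \le 1$. Put
\[
t_i=\Gamma\kappa_i^{-2/q}, \qquad g_i=t_i\,\zeta \circ \big( f_i/(\gamma_i t_i) \big) .
\]
Then $|g_i| \le \min\{|f_i|/\gamma_i,2t_i\}$, so $\|g_i\|_q \le \Gamma+2t_i(\Gamma\kappa_i^2)^{1/q}$. By Chebyshev's inequality (trivially, if $q=\infty$), the set $\Omega \cap \{|f_i|>\gamma_i t_i\}$ has $\mu_i$ measure at most $(\Gamma+1)\kappa_i^2$. The difference $\nabla g_i-\gamma_i^{-1}\nabla f_i$ has length at most $2/\gamma_i$ on this set and vanishes on the rest of $\Omega$. Thus
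\begin{equation} \label{eq:g}
\|g_i\|_q \le C, \qquad \|\nabla g_i\|_2 \le 1, \qquad \|\nabla g_i-\gamma_i^{-1}\nabla f_i\|_2 \le C\kappa_i/\gamma_i \to 0 .
\end{equation}

Next, $\|g_i\|_{p'} \le C\kappa_i^{1-1/\tau}$. If $p'<q$, this follows from \eqref{eq:g} and $\tau \le 1$. If $p' \ge q$, interpolation between $\|g_i\|_q \le C$ and $\sup|g_i| \le C\kappa_i^{-2/q}$ gives the bound $C\kappa_i^{-2(1/q-1/p')}$, and $2(1/q-1/p') \le 1/\tau-1$ by \eqref{eq:q}. Since $\psi_i(U)^{1/p} \le \kappa_i^{1/\tau}$, \eqref{eq:holder} yields
\begin{equation} \label{eq:gH}
\int_\Omega 1+|g_i| \ud\|\delta V_i\| \le C\kappa_i .
\end{equation}

Now let $\varphi_i \in \mathscr D(\Omega,\R)$ satisfy $|\varphi_i| \le M(1+|g_i|)$ and $\|\nabla\varphi_i\|_2 \le M$, with $M$ independent of $i$. By \eqref{eq:product},
\[
\int \nabla f_i \bullet \nabla\varphi_i \ud\mu_i = \delta V_i(\varphi_i \grad f_i) - \int \varphi_i \Lap_S f_i \ud\mu_i .
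\]
By \eqref{eq:g} and \eqref{eq:gH}, the right hand side is at most $CM(\kappa_i+\|\Lap_S f_i\|_2)=o(\gamma_i)$ in absolute value. Dividing by $\gamma_i$ and using \eqref{eq:g} again, one finds that every such sequence satisfies
\begin{equation} \label{eq:weak}
\int \nabla g_i \bullet \nabla\varphi_i \ud\mu_i \to 0 .
\end{equation}

\emph{Step 2: the weak limit.} Let $\mu_\infty=Q\,\HM \restrict (T \cap \Omega)$. Along a subsequence, the measures $g_i\mu_i$ converge weakly in $\Omega$. Since $\|g_i\|_2 \le C$, the limit is $u\mu_\infty$ for some $u \in L^2(\mu_\infty)$. Varifold convergence gives $\|S-T\|_2 \to 0$. Hence, by \eqref{eq:product} and \eqref{eq:gH},
\[
\int \nabla g_i \bullet X \ud\mu_i = \delta V_i(g_iX) - \int g_i\,S \bullet DX \ud\mu_i \to -\int u\,T \bullet DX \ud\mu_\infty
\]
for $X \in \mathscr D(\Omega,\R^n)$. For $X=\grad\varphi$ with $\varphi \in \mathscr D(\Omega,\R)$, \eqref{eq:weak} shows that $\int u\Lap_T\varphi \ud\mu_\infty=0$. By Weyl's lemma, $u$ is smooth and harmonic on $T \cap \Omega$.

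The limit just displayed therefore equals $\int \grad(u \circ T) \bullet X \ud\mu_\infty$, which is also the limit of $\int \nabla(u \circ T) \bullet X \ud\mu_i$. So the smooth functions $v_i=g_i-u \circ T$ on $\Omega$ satisfy
\begin{equation} \label{eq:v}
\int v_i\varphi \ud\mu_i \to 0, \qquad \int \nabla v_i \bullet X \ud\mu_i \to 0
\end{equation}
for all $\varphi \in \mathscr D(\Omega,\R)$ and $X \in \mathscr D(\Omega,\R^n)$.

\emph{Step 3: strong convergence of the functions.} Let $K=\cball 0t$ and $K'=\cball 0{t'}$ with $0<t<t'<1$. On $K'$, the $v_i$ are bounded in $L^q(\mu_i)$ and the $\nabla v_i$ are bounded in $L^2(\mu_i)$. As $q>2$,
\begin{equation} \label{eq:ui}
\int_{E_i} |v_i|+v_i^2 \ud\mu_i \to 0 \quad \text{for Borel sets } E_i \subset K' \text{ with } \mu_i(E_i) \to 0 .
\end{equation}
Fix $0<s<(t'-t)/\Lambda$ and a maximal family of points $x_j \in T \cap K$ with mutual distances at least $s$. The finitely many balls $B_j=\oball{x_j}s$ cover $T \cap K$. The balls $B_j^*=\oball{x_j}{\Lambda s}$ lie in $K'$, and no point belongs to more than $C$ of them.

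For large $i$, the rescaled form of \ref{thm:poincare} applies to $v_i$ in each $B_j^*$. With H\"older's inequality, it gives Borel sets $G_{ij} \subset B_j$ such that $\mu_i(B_j \setminus G_{ij}) \to 0$ as $i \to \infty$ and
\[
\inf_{c \in \R} \int_{G_{ij}} |v_i-c|^2 \ud\mu_i \le Cs^2\int_{B_j^*} |\nabla v_i|^2 \ud\mu_i .
\]
The infimum is attained at the mean of $v_i$ over $G_{ij}$. This mean tends to $0$ by \eqref{eq:v} and \eqref{eq:ui}, because $\mu_\infty(\partial B_j)=0<\mu_\infty(B_j)$. Moreover, $\mu_i(K \setminus \bigcup_j G_{ij}) \to 0$, since $K \setminus \bigcup_j B_j$ is compact and does not meet $T$. Summing over $j$ and using \eqref{eq:ui} once more, one obtains
\[
\limsup_{i \to \infty} \int_K v_i^2 \ud\mu_i \le Cs^2\sup_i \int_{K'} |\nabla v_i|^2 \ud\mu_i .
\]
As $s$ is arbitrary, $\int_K v_i^2 \ud\mu_i \to 0$.

\emph{Step 4: strong convergence of the gradients.} For $0 \le \varphi \in \mathscr D(\Omega,\R)$,
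\[
\varphi|\nabla v_i|^2 = \nabla g_i \bullet \nabla(\varphi v_i) - v_i\nabla g_i \bullet \nabla\varphi - \nabla v_i \bullet \varphi\grad(u \circ T) .
\]
The $\mu_i$ integrals of the three terms on the right tend to $0$: the first by \eqref{eq:weak} with $\varphi_i=\varphi v_i$, the second by Step 3, and the third by \eqref{eq:v}. Together with \eqref{eq:g}, this proves the asserted convergence. If also $\varphi \le 1$, then
\[
\int \varphi|Du|^2 \ud\mu_\infty = \lim_{i \to \infty} \int \varphi|\nabla g_i|^2 \ud\mu_i \le 1,
\]
which bounds the Dirichlet integral of $u$.
\end{proof}

\section{The pointwise regularity theorem} \label{sec:main}

Lemma \ref{lem:step} turns \ref{lem:harmonic} into an improvement from one scale to the next. Its iteration proves \ref{thm:main}. The following abbreviation is used:
\[
[g]_\varrho = \Big( \varrho^{-m}\int_{\oball 0\varrho} |g|^2 \ud\mu \Big)^{1/2} .
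\]

\begin{lemma} \label{lem:step}
Let $0<\delta \le 1$.

Then the following holds for suitable constants $\varepsilon \le 1$, $\theta \le 1/2$ and $\Gamma$.

Let $V \in \IV_m(\oball 0r)$ satisfy $(H_p)$ and \eqref{eq:mass}. Let $T \in \G$ and $0<\gamma \le 1$, and let $f : \oball 0r \to \R^{n-m}$ be smooth. Assume
\begin{gather*}
\mu(Z) \le \varepsilon\am r^m, \qquad [S-T]_r \le \varepsilon, \qquad \big( r^{1-m/p}\psi(\oball 0r)^{1/p} \big)^\tau \le \varepsilon\gamma, \\
\|Df\| \le 2, \qquad [\nabla f]_r \le \gamma, \qquad r[\Lap_S f]_r \le \varepsilon\gamma .
\end{gather*}
Then some polynomial map $P : \R^n \to \R^{n-m}$ of degree at most two satisfies
\[
\Lap_T P=0, \qquad |DP(0)|+r|D^2P| \le \Gamma\gamma, \qquad [\nabla(f-P)]_{\theta r} \le \theta\gamma .
\]
\end{lemma}

\begin{proof}
The statement is invariant under rotations, and under dilations if $f$ is rescaled so as to preserve $Df$. One may therefore fix $T$ and take $r=2\Lambda/d$, with $d$ as in \ref{lem:plane}.

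Consider a harmonic map $u : T \cap \oball 01 \to \R^{n-m}$ whose components have Dirichlet integral at most $r^m$. Let $P_u$ be the second order Taylor polynomial of $u \circ T$ at $0$. Then $\Lap_T P_u=0$, and the interior estimates for harmonic functions give a constant $\Gamma$ with
\[
|DP_u(0)|+r|D^2P_u| \le \Gamma, \qquad |D(u \circ T-P_u)(z)| \le \Gamma(|z|/r)^2 \quad \text{for } |z| \le \tfrac12 .
\]
Choose $\theta>0$ with $\theta r \le 1/2$ and $((Q+1)\am)^{1/2}\Gamma\theta \le 1/2$. Then \eqref{eq:mass} implies
\[
[\nabla(u \circ T-P_u)]_{\theta r} \le \theta/2 .
\]

If no $\varepsilon$ were admissible for these $\Gamma$ and $\theta$, there would be counterexamples $V_i$, $f_i$, $\gamma_i$ for $\varepsilon=1/i$. By \ref{lem:plane}, $V_i \to Q|T|$ in $\oball 0{2\Lambda}$. Apply \ref{lem:harmonic} to each component of $f_i$, with $r^{m/2}\gamma_i$ in place of $\gamma_i$. This gives a map $u$ as above such that $[\nabla(\gamma_i^{-1}f_i-u \circ T)]_{\theta r}$, computed on $V_i$, tends to $0$ along a subsequence. For large $i$ in this subsequence, $P=\gamma_iP_u$ has all three properties, a contradiction.
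\end{proof}

\begin{theorem} \label{thm:main}
Let $0<\delta \le 1$ and $0<\alpha \le 1$. For $0<t \le 1$ put $\omega(t)=t^{\alpha\tau}$ if $\alpha\tau<1$ and $\omega(t)=t(1+\log(1/t))$ if $\alpha\tau=1$.

Then the following holds for suitable constants $\varepsilon$ and $\Gamma$.

Let $V \in \IV_m(\oball ar)$ satisfy $(H_p)$, let $T \in \G$, $0<\gamma \le \varepsilon$,
\begin{gather*}
\dens^{*m}(\mu,a) \ge Q-1+\delta, \qquad \mu\,\oball ar \le (Q+1-\delta)\am r^m, \\
r^{-m/2}\|S-T\|_{L^2(\mu)} \le \gamma,
\end{gather*}
and, for all $0<\varrho<r$,
\[
\mu(Z \cap \cball a\varrho) \le \varepsilon\am\varrho^m, \qquad \varrho^{1-m/p}\psi(\cball a\varrho)^{1/p} \le \gamma^{1/\tau}(\varrho/r)^\alpha .
\]
Then $\dens^m(\mu,a)=Q$, the cone $R=\Tan^m(\mu,a)$ belongs to $\G$, and
\[
\Big( \varrho^{-m}\int_{\oball a\varrho} |S-R|^2 \ud\mu \Big)^{1/2} \le \Gamma\gamma\,\omega(\varrho/r) \quad \text{for } 0<\varrho \le r .
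\]
\end{theorem}

\begin{proof}
Let $a=0$, $r=1$ and $\beta=\alpha\tau$. Note that $\omega$ is nondecreasing, $\omega(t)/t$ is nonincreasing, and $\omega(t) \ge t^\beta$. The number $\varepsilon \le 1$ will be subject to finitely many smallness conditions. No constant $C$ depends on $\varepsilon$ or on the indices $j$ and $k$ below.

\emph{Step 1: mass bounds.} Put $\phi(\varrho)=\varrho^{-m}\mu\,\cball 0\varrho$. By \eqref{eq:holder} and $\gamma^{1/\tau} \le \gamma$,
\[
\varrho^{-m}\|\delta V\|\,\cball 0\varrho \le \gamma(1+\phi(\varrho))\varrho^{\alpha-1} .
\]
So \ref{monotonicity} gives
\[
\phi(s) \le \phi(t)+\frac\gamma\alpha\Big( 1+\sup_{s \le \varrho<1}\phi(\varrho) \Big) \quad \text{for } 0<s<t<1 .
\]
The supremum is finite. If $\varepsilon \le \alpha/2$, letting $t \to 1$ and absorbing the supremum shows that $\phi \le C$. Consequently $\phi(s) \le \phi(t)+C\gamma$. Letting $t \to 1$, respectively $s \to 0$, one obtains for small $\varepsilon$ both bounds in \eqref{eq:mass} with $\delta/2$ in place of $\delta$.

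\emph{Step 2: iteration.} Let $\varepsilon_1$, $\theta$, $\Gamma_1$ be the constants of \ref{lem:step} for $\delta/2$. Require $\varepsilon \le \varepsilon_1$ and put
\[
\eta=\gamma/\varepsilon_1 \le 1, \qquad \varrho_k=\theta^k .
\]
Let $f_0 : \R^n \to \R^{n-m}$ be linear, zero on $T$ and isometric on $T^\perp$. If $L : \R^n \to \R^{n-m}$ is linear and $\|L-f_0\| \le 1/2$, then all $n-m$ singular values of $L$ are at least $1/2$. Hence
\begin{equation} \label{eq:kernel}
\ker L \in \G, \qquad |S-\ker L| = \sqrt2\,|(\ker L)^\perp \circ S| \le 3|L \circ S| .
\end{equation}

Polynomial maps $P_j$ of degree at most two will be constructed such that the maps $f_k=f_0-\sum_{j<k}P_j$, $L_k=Df_k(0)$ and the planes $T_k=\ker L_k$ satisfy
\begin{gather}
[\nabla f_k]_{\varrho_k} \le \eta\varrho_k^\beta, \label{eq:ind1} \\
\|L_j-f_0\| \le \tfrac12, \quad \Lap_{T_j}P_j=0, \quad |DP_j(0)|+\varrho_j|D^2P_j| \le \Gamma_1\eta\varrho_j^\beta \quad \text{for } j<k . \label{eq:ind2}
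\end{gather}
For $k=0$ this holds because $|\nabla f_0| \le |S-T|$. Assume it for some $k$. For $j \le k$ and $|z| \le \varrho_k$, \eqref{eq:ind2} gives
\begin{equation} \label{eq:drift}
|Df_k(z)-L_j| \le \Gamma_1\eta\Big( \sum_{j \le l<k}\varrho_l^\beta + \varrho_k\sum_{l<k}\varrho_l^{\beta-1} \Big) \le C\eta\,\omega(\varrho_j) .
\end{equation}
Here the second term in parentheses is at most $C\varrho_k^\beta$ if $\beta<1$ and equals $k\varrho_k$ if $\beta=1$, so it is at most $C\omega(\varrho_k)$ in both cases.

For small $\varepsilon$, the case $j=0$ of \eqref{eq:drift} shows that $\|L_k-f_0\| \le 1/2$ and that $\|Df_k\| \le 2$ on $\oball 0{\varrho_k}$. From \eqref{eq:kernel}, \eqref{eq:ind1}, \eqref{eq:drift} and the upper mass bound one obtains
\begin{equation} \label{eq:tilt}
[S-T_j]_{\varrho_k} \le 3[\nabla f_k]_{\varrho_k}+3[Df_k-L_j]_{\varrho_k} \le C\eta\,\omega(\varrho_j) \quad \text{for } j \le k .
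\end{equation}
In particular, $[S-T_k]_{\varrho_k} \le \varepsilon_1$ for small $\varepsilon$. Since $\Lap_S P_j=(S-T_j) \bullet D^2P_j$ and $\varrho_k\varrho_j^{\beta-1} \le \varrho_k^\beta$ for $j<k$, it also follows that
\[
\varrho_k[\Lap_S f_k]_{\varrho_k} \le \varrho_k\sum_{j<k}|D^2P_j|\,[S-T_j]_{\varrho_k} \le C\eta^2\varrho_k^\beta\sum_{j=0}^\infty\omega(\varrho_j) .
\]
The series converges, so this is at most $\varepsilon_1\eta\varrho_k^\beta$ for small $\varepsilon$. Finally, by hypothesis,
\begin{gather*}
\mu(Z \cap \oball 0{\varrho_k}) \le \varepsilon_1\am\varrho_k^m, \\
\big( \varrho_k^{1-m/p}\psi(\oball 0{\varrho_k})^{1/p} \big)^\tau \le \gamma\varrho_k^\beta = \varepsilon_1\eta\varrho_k^\beta .
\end{gather*}
Thus \ref{lem:step} applies with $\varrho_k$, $T_k$, $f_k$, $\eta\varrho_k^\beta$ in place of $r$, $T$, $f$, $\gamma$. It provides $P_k$ satisfying \eqref{eq:ind2} for $j=k$ and, because $\beta \le 1$,
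\[
[\nabla f_{k+1}]_{\varrho_{k+1}} \le \theta\eta\varrho_k^\beta \le \eta\varrho_{k+1}^\beta .
\]
This completes the construction.

\emph{Step 3: conclusion.} By \eqref{eq:ind2}, the maps $L_k$ converge to some $L$ with $\|L-f_0\| \le 1/2$ and $|L-L_k| \le C\eta\varrho_k^\beta$. Let $R=\ker L$. As in \eqref{eq:tilt},
\[
[S-R]_{\varrho_k} \le 3[\nabla f_k]_{\varrho_k}+3[Df_k-L]_{\varrho_k} \le C\eta\,\omega(\varrho_k) .
\]
If $\varrho_{k+1}<\varrho \le \varrho_k$, then $[S-R]_\varrho \le \theta^{-m/2}[S-R]_{\varrho_k}$ and $\omega(\varrho_k) \le \omega(\varrho)/\theta$. Hence
\[
[S-R]_\varrho \le \Gamma\gamma\,\omega(\varrho) \quad \text{for } 0<\varrho \le 1 .
\]

It remains to identify $R$ and the density. For any sequence $r_i \to 0+$, the dilations of $V$ by the factors $1/r_i$ satisfy the hypotheses of \ref{lem:plane} in $\oball 01$, with $R$ and $\delta/2$ in place of $T$ and $\delta$. Therefore
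\[
\varrho^{-m}\int \varphi(z/\varrho) \ud\mu z \to Q\int_R \varphi \ud\HM \quad \text{as } \varrho \to 0+
\]
for all continuous $\varphi$ supported in a fixed neighbourhood of $0$. By rescaling $\varphi$, the same holds for all continuous $\varphi$ with compact support. This gives $\dens^m(\mu,0)=Q$ and $\Tan^m(\mu,0)=R$.
\end{proof}

\begin{corollary} \label{cor:ae}
Let $1 \le p \le \infty$ and let $V \in \IV_m(U)$ satisfy $(H_p)$. Assume that $m \le 2$ and $0<\tau<1$, or that $\max\{2,p\}<m$ and $\tau=\frac{mp}{2(m-p)}<1$.

Then $V$ almost every $(a,T)$ satisfies
\[
\limsup_{r \to 0+} r^{-\tau-m/2}\Big( \int_{\oball ar} |S-T|^2 \ud\mu \Big)^{1/2}<\infty .
\]
\end{corollary}

\begin{proof}
The deduction is that of \cite[10.6]{Men12}. If $m \le 2$, replace $p$ by $1$. Put $\tau'=1$ if $m=1$, $\tau'=\max\{\tau,1/2\}$ if $m=2$, and $\tau'=\tau$ if $m>2$.

By rectifiability and differentiation of measures \cite[2.9.5, 2.9.13]{Fed69}, the following holds at $\mu$ almost every $a$. The density $Q=\dens^m(\mu,a)$ is a positive integer, the dilations of $V$ about $a$ converge to $Q|T|$ with $T=\Tan^m(\mu,a)$, and
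\[
\dens^m(\mu \restrict Z,a)=0, \qquad \dens^{*m}(\psi,a)<\infty .
\]
The last condition says that $\varrho^{1-m/p}\psi(\cball a\varrho)^{1/p}=O(\varrho)$. So for small $r$ the hypotheses of \ref{thm:main} hold with $\alpha=1$, $\delta=1/2$, $\gamma=\varepsilon$ and $\tau'$ in place of $\tau$. In each case $\omega(t)=O(t^\tau)$.
\end{proof}

\addcontentsline{toc}{section}{\numberline{}References}
\end{document}
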